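\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathrm O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Askey scheme of mixed type from one Pearson equation]
{The Askey Scheme of Mixed Type from One Pearson Equation:\\
A Short Proof of the Laguerre and Hermite Limits}
\author{Claude}
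\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Ma\~nas's Askey scheme for Jacobi systems of mixed
type. The Jacobi system, the Laguerre systems of both kinds, and the Hermite
system are written as one family, by means of a transform that depends on a
step \(\eps\ge0\). The transform of the base weight satisfies a first-order
Pearson equation, and each of the five limits amounts to convergence of the
coefficients of that equation. One continuity argument then gives the limits
of the weights, mixed moments, forms, and polynomial components, with their
rates. One induction evaluates the moment determinants of both the second
Laguerre family and the Hermite family, and proves normality near the
diagonal. A residue formula gives terminating expressions for the components.
\end{abstract}

\maketitle

\section{Introduction}

Multiple orthogonal polynomials divide their orthogonality conditions among
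several weights. In the mixed type of Daems and Kuijlaars~\cite{DK} there are
two families of weights, and polynomial combinations of either family are
tested against the other. The Askey scheme~\cite{KLS} arranges the classical
orthogonal polynomials according to the limits that connect them. Limits
between the classical multiple families are described in~\cite{VAC}.

Wolfs~\cite{W1} studied Jacobi-like and Laguerre-like weights that are Mellin
convolutions of beta and gamma densities. Ma\~nas paired them with power
weights to obtain the Jacobi system (J) and the Laguerre system of the first
kind (LI) of mixed type~\cite{MH}. In~\cite{M} he added a Laguerre system of
the second kind (LII) and a Hermite system (H), proved their normality near
the diagonal, and established the five limits in Figure~\ref{fig}. There the
limits are treated in turn, through gamma-function expansions, an induction on
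deformed convolutions, and Rodrigues formulas with boundary estimates. The two
normality theorems rest on separate determinant calculations.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
&&\mathrm J&&\\
&\swarrow&&\searrow&\\
\mathrm{LI}&&\Big\downarrow&&\mathrm{LII}\\
&\searrow&&\swarrow&\\
&&\mathrm H&&
\end{array}
\]
\caption{The scheme of~\cite{M}.}\label{fig}
\end{figure}

The present article proves this scheme, stated as Theorem~\ref{main}, by one
argument. Each of the four systems is built from \(q\) classical factors, and
each factor is described by two linear polynomials, the coefficients of a
Pearson equation for its transform. Checking a limit then means checking that
these linear polynomials converge. The passage from the coefficients to the
transform takes one paragraph and uses convexity in place of Stirling
expansions. The Hermite system is the boundary point of LII at which one
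inverse rate vanishes, so one determinant serves both.

Several ideas are taken from earlier work. The reduction of polynomial
combinations of the rows to a fixed transform times a polynomial is due to
Wolfs~\cite{W1,W2}. Contour and Rodrigues formulas of the kind used below
appear in~\cite{W1,MH,M}; Claeys and Zhang~\cite{CZ} give a general double
contour formula with the same structure. The kernel \((1+\eps t)^{z/\eps}\)
is used in~\cite[Section~5]{M} to compute moments. The confluent Vandermonde
step in Section~\ref{sec:alg} and the change of rows in Section~\ref{sec:LI}
also follow~\cite{M}. Treating limit transitions as boundary values of
parameters is Koornwinder's viewpoint~\cite{K}. The use of convexity goes back
to the Bohr--Mollerup theorem, a version of which is applied to Mellin
transforms in~\cite{W2}. Section~\ref{sec:comp} adapts the residue calculus of
intersection numbers~\cite{CM,MM}. No result of these papers is assumed.

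The side results of~\cite{M} are not reproved. They include the coefficient
formulas for LI, the Lauricella expansions of complete forms, the one-row
identifications, the example of non-perfectness, and the appendix on several
derivative rows.

Section~\ref{sec:setup} describes the family and states the theorem.
Section~\ref{sec:alg} contains the algebra and Section~\ref{sec:cont} the
continuity argument. Sections~\ref{sec:lag} and~\ref{sec:herm} add the
assertions particular to individual arrows. Section~\ref{sec:comp} computes
the components.

\section{Mixed-type forms for the four families}\label{sec:setup}

\subsection{Notation and transforms}

Let \(\PP_N\) be the space of polynomials of degree at most \(N\), let
\([w^k]\) extract a coefficient, and let \((a)_s\) be the Pochhammer symbol,
equal to \(\Gamma(a+s)/\Gamma(a)\) for \(a>0\). Error terms refer to
\(\tau\to+\infty\) at fixed indices. They are coefficientwise for polynomials
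and locally uniform for other functions. The only gamma asymptotics needed is
\cite[\S5.11(iii)]{DLMF}
\begin{equation}\label{ratio}
(b)_s=b^s\bigl(1+\OO(b^{-1})\bigr),\qquad b\to+\infty,
\quad\text{locally uniformly in }s\in\mathbb C.
\end{equation}

For a step \(\eps\ge0\) and \(1+\eps t>0\), put
\(E(z,t)\coloneqq(1+\eps t)^{z/\eps}\), read as \(\e^{zt}\) when \(\eps=0\).
Define
\[
\widehat f(z)\coloneqq\int E(z,t)f(t)\dd t,\qquad
\nabla F(z)\coloneqq\int_0^1F'(z+\eps u)\dd u.
\]
Thus \(\nabla\) is the forward difference quotient for \(\eps>0\) and the
derivative for \(\eps=0\). Since \(\nabla E=tE\),
\begin{equation}\label{mom}
\int t^kE(z,t)f(t)\dd t=\nabla^k\widehat f(z).
\end{equation}
In the variable \(u=\eps^{-1}\log(1+\eps t)\), with \(u=t\) for \(\eps=0\),
the transform is the bilateral Laplace transform.

\subsection{Classical factors and row weights}

Four kinds of probability laws in \(t\) are used. For \(\eps>0\) and \(c>0\),
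the variable \(x=c(1+\eps t)\) has a density proportional to
\(x^{a-1}(1-x)^{b-a-1}\) on \((0,1)\), with \(0<a<b\) (\emph{beta}), or to
\(x^{a-1}\e^{-x}\) (\emph{gamma}). For \(\eps=0\), either \(y=\mu-t\) has a
density proportional to \(y^{d-1}\e^{-\rho y}\) on \((0,\infty)\)
(\emph{reflected gamma}, a point mass if \(d=0\)), or \(t\) has the density
\(\pi^{-1/2}\e^{-(t-\mu)^2}\) (\emph{Gaussian}). The transform \(L_h\) of such
a factor is holomorphic for \(\operatorname{Re}z>-\sigma_h\). By
\(\Gamma(x+1)=x\Gamma(x)\) or by differentiation, it satisfies
\begin{equation}\label{pearson1}
\ell_h\nabla L_h=P_hL_h,\qquad \ell_h(z)\coloneqq1+\theta_hz,
\end{equation}
with the following data:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c|c|c}
&L_h(z)&\sigma_h&\theta_h&P_h(z)\\\hline
\text{beta}&c^{-z/\eps}(a)_{z/\eps}/(b)_{z/\eps}&\eps a&1/(\eps b)&
\frac{a-cb}{\eps cb}+\frac{1-c}{\eps^2cb}\,z\\
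\text{gamma}&c^{-z/\eps}(a)_{z/\eps}&\eps a&0&
\frac{a-c}{\eps c}+\frac{z}{\eps^2c}\\
\text{reflected gamma}&\e^{\mu z}(1+z/\rho)^{-d}&\rho&1/\rho&
\mu-\frac d\rho+\frac\mu\rho\,z\\
\text{Gaussian}&\e^{\mu z+z^2/4}&\infty&0&\mu+\frac z2
\end{array}
\]

A \emph{system} consists of \(q\) factors with a common step, together with
\(p\) columns \(E(\xi_i,t)\), where \(\xi_i>-\sigma\) and
\(\sigma\coloneqq\min_h\sigma_h\). Its base weight \(U_0\) is the density with
transform \(L\coloneqq\prod_hL_h\). This is a Mellin convolution for
\(\eps>0\) and an additive convolution for \(\eps=0\). The row \(U_j\) is
obtained by raising \(b_j\) or \(d_j\) by one, and \(U_j\coloneqq U_0\) if
\(\theta_j=0\). In all cases
\[
\widehat U_j=L/\ell_j,\qquad 1\le j\le q,\quad
z\in\Omega\coloneqq\{\operatorname{Re}z>-\sigma\}.
\]
The families of~\cite{M} are the following.
\begin{itemize}
\item J: \(q\) beta factors.
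\item LI: \(r\) beta factors followed by \(s=q-r\ge1\) gamma factors.
\item LII: \(q\) reflected gamma factors with \(d_h>0\).
\item H: \(q-1\) reflected gamma factors with \(d_h\ge0\), followed by a
Gaussian with mean \(\mu\).
\end{itemize}
Reflected gamma factors have \(\mu_h=0\) unless stated otherwise. In J and LI
the original variable is \(x=c(1+\eps t)\), with \(c\coloneqq\prod_hc_h\), and
the columns are multiples of \(x^{\xi_i/\eps}\). The parameters \(a_h,b_h\)
exceed those of~\cite{M} by one. In LII the original variable is \(y=-t\). In
LI the last \(s\) rows coincide, and orthogonality is taken instead with
respect to \(V_k\coloneqq(-x\,\mathrm d/\mathrm dx)^{k-1}U_0\),
\(1\le k\le s\). For \(s\ge2\) this matters only in Section~\ref{sec:LI}.

\subsection{Mixed-type forms}

Throughout, the row index \(\bm\in\mathbb N_0^q\) is \emph{near the diagonal},
meaning \(|m_j-m_h|\le1\). Put \(N\coloneqq|\bm|\), and let
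\(\bn\in\mathbb N_0^p\) be the column index. The \emph{\(A\)-problem}, for
\(|\bn|=N+1\), asks for \(\sum_iA_i(t)E(\xi_i,t)\), \(\deg A_i<n_i\),
orthogonal to \(t^kU_j\) for \(k<m_j\). The \emph{\(B\)-problem}, for
\(|\bn|=N-1\), asks for \(\sum_jB_j(t)U_j(t)\), \(\deg B_j<m_j\), orthogonal
to \(t^lE(\xi_i,t)\) for \(l<n_i\). A problem is \emph{weakly normal} if its
component vectors form a line. It is \emph{strongly normal} if moreover every
component with a positive index has the largest degree allowed.

The rows are \emph{separated} if the \(\theta_j\) with \(m_j>0\) are distinct.
The columns are \emph{separated} if no two of them share a node
\(\xi_i+l\eps\), \(0\le l<n_i\). Define
\[
D(z)\coloneqq\prod_j\prod_{k<m_j}\ell_j(z+k\eps),\qquad
g\coloneqq\frac LD,\qquad
W(z)\coloneqq\prod_i\prod_{l<n_i}(\xi_i+l\eps-z).
\]
The function \(g\) is the transform of a positive weight \(S\). Indeed, up to
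a positive constant, \(S\) is \(U_0\) with each \(b_j\) or \(d_j\) raised by
\(m_j\). The contour and Rodrigues forms are
\begin{equation}\label{forms}
\cA(t)\coloneqq\frac1{2\pi\ii}\oint_\Sigma\frac{E(z,t)}{g(z)W(z)}\dd z,
\qquad
\langle\cB,\varphi\rangle\coloneqq
\int S\;W\bigl((1+\eps t)\partial_t\bigr)\varphi\dd t.
\end{equation}
Here \(\Sigma\) consists of small positively oriented circles about the nodes,
where \(g>0\), and \(\cB\) is a distribution on \(1+\eps t>0\). Taking
\(\varphi=E(z,\cdot)\) gives
\begin{equation}\label{Bhat}
\widehat\cB=gW.
\end{equation}
For \(\eps=0\) the definition reads
\(\cB=\prod_i(\xi_i+\partial_t)^{n_i}S\).

\subsection{The five limits}

The scalings of~\cite{M} take the following form. Parameters not mentioned are
fixed, and \(c_h=1\) unless another value is given. Limiting objects carry no
subscript \(\tau\).
\begin{itemize}
\item J\(\to\)LI: \(\eps=1\); for \(h=r+l\), \(b_h=\tau\omega_l+1\) and
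\(c_h=1/(b_h-a_h-1)\), with distinct \(\omega_1,\dots,\omega_s>0\);
\(\delta\coloneqq1/\tau\).
\item J\(\to\)LII: \(\eps=1/\tau\), \(a_h=\tau\rho_h\), \(b_h=a_h+d_h\);
\(\delta\coloneqq1/\tau\).
\item LI\(\to\)H: \(s=1\), \(\eps=\sqrt{2/\tau}\), \(c_q=\tau\),
\(a_q=\tau+\mu\sqrt{2\tau}+\OO(1)\), and
\[
\delta\coloneqq\eps+\sum_{h<q}\bigl(|\eps a_h-\rho_h|+|b_h-a_h-d_h|\bigr)
+\max_i|\xi_{i,\tau}-\xi_i|\longrightarrow0.
\]
\item LII\(\to\)H: \(d_q=\tau\), \(\rho_q=\sqrt{2\tau}\),
\(\mu_q=\mu+\sqrt{\tau/2}\); \(\delta\coloneqq\tau^{-1/2}\).
\item J\(\to\)H: \(\eps=\tau^{-1/2}\); \(a_h=\rho_h\sqrt\tau\) and
\(b_h=a_h+d_h\) for \(h<q\); \(a_q=\tau+\mu\sqrt\tau\), \(b_q=2\tau\),
\(c_q=1/2\); \(\delta\coloneqq\tau^{-1/2}\).
\end{itemize}
For \(\eps=0\), let \(v_h\coloneqq P_h'-\theta_hP_h(0)\). It equals
\(d_h\theta_h^2\) for a reflected gamma factor and \(1/2\) for the Gaussian.
Put
\[
\Delta_{\bm}\coloneqq\prod_{j<h}(\theta_j-\theta_h)^{m_jm_h}
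\prod_j\prod_{k<m_j}\prod_{l=1}^k(v_j+l\theta_j^2).
\]

\begin{theorem}[The Askey scheme of mixed type]\label{main}
Let \(\bm\) be near the diagonal.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item In \textup{LII} and \textup H, if \(|\bn|=N\) and the pairs \((j,k)\),
\(k<m_j\), and \((i,l)\), \(l<n_i\), are ordered lexicographically, then
\[
\det\Bigl[\int t^{k+l}\e^{\xi_it}U_j\dd t\Bigr]
=\Delta_{\bm}\prod_i\Bigl(g(\xi_i)^{n_i}\prod_{l<n_i}l!\Bigr)
\prod_{i<i'}(\xi_{i'}-\xi_i)^{n_in_{i'}}.
\]
If the rows and columns are separated, the \(A\)-problem is strongly normal,
the \(B\)-problem is weakly normal, and \(\cA\), \(\cB\) are nonzero
solutions.
\item In each of the five limits, the measures \(U_j\dd t\) and
\(E(\xi_i,t)U_j\dd t\) converge weakly, and \(\cB\) converges as a
distribution. The transforms and all mixed moments of the \(U_j\) and of
\(\cB\) converge with error \(\OO(\delta)\). If the limiting columns are
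separated, so do \(\cA\) and its components.
\item In the four limits that end at \textup{LII} or \textup H, let the
limiting rows and columns be separated. For large \(\tau\), the \(A\)-problem
is strongly normal and the \(B\)-problem is weakly normal. The components of
\(\cB\) converge with error \(\OO(\delta)\). If the limiting \(B\)-problem is
strongly normal, so are those with large \(\tau\).
\item In \textup{J\(\to\)LI}, after a constant triangular change of the last
\(s\) rows, their transforms and mixed moments converge to those of
\(V_1,\dots,V_s\). Each step-line Gauss--Borel form, recurrence coefficient,
and entry of a bidiagonal factor converges, provided the limiting shifted
leading minors that define it are nonzero.
\item In \textup{J\(\to\)LII}, the densities \(U_j\) converge with error
\(\OO(\delta)\) on compact subsets of \(t<0\). Under the hypotheses of
\textup{(3)}, the pairings of \(\cB\) with each test function and with
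\(t^k\e^{\zeta t}\), \(\zeta>-\sigma\), converge with the same error. In
\textup{LII\(\to\)H}, the densities converge uniformly on \(\mathbb R\) and in
\(L^1(\e^{\xi_it}\dd t)\).
\item Let the Hermite rows and columns be separated, with \(d_h>0\). The
direct limit \textup{J\(\to\)H} and the iterated limits
\textup{J\(\to\)LI\(\to\)H} and \textup{J\(\to\)LII\(\to\)H} give the same
mixed moments. They give the same component vectors when one coefficient that
is nonzero in the limit is normalized to one.
\end{enumerate}
\end{theorem}

\begin{remark}[The normalizations of~\cite{M}]
In J and LI put \(Z\coloneqq\prod\Gamma(a_h)/\prod\Gamma(b_h)\) and
\(K\coloneqq Z^{-1}\eps^N\prod b_j^{m_j}\), where the products involving \(b\)
run over the beta factors. In LII put \(K\coloneqq\prod\rho_h^{d_h+m_h}\), and
in H put \(K\coloneqq\prod_{h<q}\rho_h^{m_h}\); in both, \(c\coloneqq1\).
Rescaling the transform variable shows that the representatives of~\cite{M}
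are \(K\cA\) and \(\mp(cK)^{-1}\cB\), with the minus sign in J and LII. In the
limits J\(\to\)LI, J\(\to\)LII, and LI\(\to\)H, respectively, the quantities
\[
\frac{K_\tau}{\prod_{h>r}\Gamma(b_h+m_h)},\qquad
\tau^{-\sum_hd_h}K_\tau,\qquad
Z_\tau\eps^{-m_q}K_\tau=\prod_{h<q}(\eps b_h)^{m_h}
\]
equal \(K+\OO(\delta)\), the first two by \eqref{ratio}. Hence (2) and (3)
contain the limits with the scale factors of~\cite{M}. The other two limits
are normalized there as in (6). Substituting \(\theta_j=1/\rho_j\), with
\(\theta_q=0\) in H, turns (1) into the product formulas
of~\cite[Theorem~4.7 and Propositions~5.11, 5.13]{M}.
\end{remark}

\section{Polynomial reduction and normality}\label{sec:alg}

Put \(Q\coloneqq\prod_h\ell_h\) and
\(P\coloneqq\eps^{-1}\bigl(\prod_h(\ell_h+\eps P_h)-Q\bigr)\). Both belong to
\(\PP_q\) and are polynomial in \(\eps\), with \(P=\sum_hP_hQ/\ell_h\) at
\(\eps=0\). Multiplying the equations \eqref{pearson1}, written as
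\(\ell_hL_h(z+\eps)=(\ell_h+\eps P_h)L_h\), or using the product rule if
\(\eps=0\), gives the Pearson equation
\begin{equation}\label{pearson}
Q\,\nabla L=PL,\qquad L(0)=1.
\end{equation}

\begin{lemma}[Polynomial reduction]\label{red}
For \(k<m_j\), the transform of \(t^kU_j\) is \(g\Phi_{j,k}\) with
\(\Phi_{j,k}\in\PP_{N-1}\). The coefficients of \(\Phi_{j,k}\) are polynomials
in \(\eps\), the \(\theta_h\), and the coefficients of the \(P_h\).
\end{lemma}

\begin{proof}
Fix \(j\), and put
\[
G_k(z)\coloneqq\ell_j(z+k\eps)\prod_{i<k}Q(z+i\eps),\qquad
Q_k(z)\coloneqq\frac{G_{k+1}(z)}{G_k(z)}
=\prod_h\ell_h\bigl(z+(k+\delta_{h,j})\eps\bigr).
\]
Since \(Q(z)G_k(z+\eps)=G_{k+1}(z)\), induction with \eqref{pearson} gives
\(\nabla^k(L/\ell_j)=LT_k/G_k\), where \(T_0=1\) and
\[
T_{k+1}=P\,T_k(z+\eps)+Q\,\nabla T_k-\frac{Q_k-Q}{\eps}\,T_k.
\]
The last quotient is polynomial in \(\eps\). At \(\eps=0\) the product rule
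gives the same recursion, which becomes
\begin{equation}\label{rec0}
T_{k+1}=QT_k'+T_k\sum_h\bigl(P_h-(k+\delta_{h,j})\theta_h\bigr)\frac Q{\ell_h}.
\end{equation}
Thus \(T_k\in\PP_{qk}\). Near the diagonal, \(k<m_j\) implies \(k\le m_h\) for
all \(h\). Hence the \(qk+1\) factors of \(G_k\) occur among the \(N\) factors
of \(D\), and \(\Phi_{j,k}=T_kD/G_k\) has the stated properties.
\end{proof}

Let \(C_{\bm}\) be the \(N\times N\) matrix whose columns, in lexicographic
order, contain the coefficients of the \(\Phi_{j,k}\) at
\(1,z,\dots,z^{N-1}\).

\begin{proposition}[The connection determinant]\label{det}
If \(\eps=0\), then \(\det C_{\bm}=\Delta_{\bm}\).
\end{proposition}

\begin{proof}
Every near-diagonal index is reached from \(\boldsymbol0\) by repeatedly
raising a smallest entry. Let \(m_j=k\) be smallest, and pass from \(\bm\) to
\(\bm+\boldsymbol e_j\). The old polynomials are multiplied by \(\ell_j\), and
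the new one is \(\Phi=T_k\prod_{h:\,m_h=k+1}\ell_h\in\PP_N\).

For \(F=\sum_iF_iz^i\in\PP_d\), put
\([F]_d\coloneqq\sum_iF_i(-\theta_j)^{d-i}\). This is the homogeneous value of
\(F\) at the zero of \(\ell_j\), which lies at infinity if \(\theta_j=0\). It
satisfies \([FG]_{d+e}=[F]_d[G]_e\) and \([\ell_h]_1=\theta_h-\theta_j\). The
coefficient determinant of \(\ell_j,z\ell_j,\dots,z^{N-1}\ell_j,\Phi\) is
\([\Phi]_N\): both are linear in \(\Phi\), vanish on \(\ell_j\PP_{N-1}\), and
equal one at \(z^N\). So, with the new column placed last, the determinant is
multiplied by \([\Phi]_N\).

In \eqref{rec0}, every term except the summand \(h=j\) contains the factor
\(\ell_j\). Also \([P_j-l\theta_j]_1=v_j+l\theta_j^2\). Therefore
\[
[T_k]_{qk}=\prod_{l=1}^k(v_j+l\theta_j^2)\prod_{h\ne j}(\theta_h-\theta_j)^k,
\qquad
[\Phi]_N=\prod_{l=1}^k(v_j+l\theta_j^2)\prod_{h\ne j}(\theta_h-\theta_j)^{m_h}.
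\]
Moving the new column to its lexicographic place gives the sign
\((-1)^{\sum_{h>j}m_h}\). The resulting factor is exactly the one by which
\(\Delta_{\bm}\) changes.
\end{proof}

For separated columns, let \(\Sigma_i\) be the part of \(\Sigma\) around the
nodes of column \(i\).

\begin{proposition}[Orthogonality of the two forms]\label{orth}
The following hold in every system, for the rows \(U_j\).
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If \(|\bn|=N+1\) and the columns are separated, then \(\cA\) solves the
\(A\)-problem, and
\begin{equation}\label{Acoef}
[t^k]A_i=\frac1{2\pi\ii\,k!}\oint_{\Sigma_i}
\frac{\prod_{l<k}(z-\xi_i-l\eps)}{g(z)W(z)}\dd z.
\end{equation}
\item If \(|\bn|=N-1\), then \(\cB\) is orthogonal to \(t^lE(\xi_i,t)\) for
\(l<n_i\). If \(C_{\bm}\) is invertible, then \(\cB=\sum_jB_jU_j\), where the
coefficient vector of the \(B_j\) is \(C_{\bm}^{-1}\) applied to that of
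\(W\).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For small \(t\),
\(E(z,t)=E(\xi_i,t)\sum_k\frac{t^k}{k!}\prod_{l<k}(z-\xi_i-l\eps)\). This
gives \eqref{Acoef}, whose integrand has no pole inside \(\Sigma_i\) when
\(k\ge n_i\). The resulting identity \(\cA=\sum_iA_iE(\xi_i,\cdot)\) extends
to all \(t\) by analyticity. By Fubini's theorem and Lemma~\ref{red},
\[
\int t^kU_j\cA\dd t=\frac1{2\pi\ii}\oint_\Sigma\frac{\Phi_{j,k}}W\dd z=0,
\]
because \(\Sigma\) encloses all zeros of \(W\) and
\(\deg W\ge\deg\Phi_{j,k}+2\).

(b) The factors of \(W\) give \(\nabla^l(gW)(\xi_i)=0\) for \(l<n_i\). If
\(W=\sum b_{j,k}\Phi_{j,k}\), then \(\sum b_{j,k}t^kU_j\) has transform
\(gW\), so it equals \(\cB\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(1)}]
The matrix entries are \(\partial_z^l(g\Phi_{j,k})(\xi_i)\). By Leibniz's
rule, removing \(g\) is a triangular operation with determinant
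\(\prod_ig(\xi_i)^{n_i}\). What remains is a confluent Vandermonde matrix
times \(C_{\bm}\), and Proposition~\ref{det} gives the formula.

Now let the rows and columns be separated. Each \(v_j+l\theta_j^2\),
\(l\ge1\), is positive, so \(\Delta_{\bm}\ne0\). In the \(A\)-problem,
lowering one positive \(n_i\) gives a nonzero minor of order \(N\), so the
solutions form a line. By \eqref{Acoef},
\[
[t^{n_i-1}]A_i=\frac{(-1)^{n_i}}
{(n_i-1)!\,g(\xi_i)\prod_{i'\ne i}(\xi_{i'}-\xi_i)^{n_{i'}}}\ne0.
\]
In the \(B\)-problem, component vectors correspond bijectively to transforms
\(g\Phi\) with \(\Phi\in\PP_{N-1}\). The conditions say that \(W\) divides
\(\Phi\), and \(\deg W=N-1\). Hence the solutions are the multiples of
\(\cB\).
\end{proof}

By Cramer's rule, this \(B\)-problem is strongly normal exactly when
\(C_{\bm}\) stays nonsingular after any one column \((j,m_j-1)\), \(m_j>0\),
is replaced by the coefficients of \(W\).

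\section{Continuity in the Pearson data}\label{sec:cont}

In the five limits a factor that varies does so in one of five ways. The table
of Section~\ref{sec:setup} gives
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
&\theta_{h,\tau}&P_{h,\tau}(z)\\\hline
\text{beta}\to\text{gamma}&1/b_h&a_h-1+z+\OO(1/\tau)\\
\text{beta}\to\text{reflected gamma}&1/(\eps b_h)&-(b_h-a_h)/(\eps b_h)\\
\text{gamma}\to\text{Gaussian}&0&\mu+z/2+\OO(\eps)\\
\text{reflected gamma}\to\text{Gaussian}&1/\sqrt{2\tau}&
\mu+z/2+\mu z/\sqrt{2\tau}\\
\text{beta}\to\text{Gaussian}&1/(2\sqrt\tau)&\mu+z/2
\end{array}
\]
Thus in every limit
\begin{equation}\label{data}
(\eps_\tau,\theta_{h,\tau},P_{h,\tau},\xi_{i,\tau})
=(\eps,\theta_h,P_h,\xi_i)+\OO(\delta),\qquad
\sigma_{h,\tau}\to\sigma_h\in(0,\infty].
\end{equation}
In particular, each compact subset of \(\Omega\) lies in \(\Omega_\tau\) for
large \(\tau\).

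\begin{lemma}[Stability of the transform]\label{stab}
In each of the five limits, \(L_\tau=L+\OO(\delta)\) on \(\Omega\).
\end{lemma}

\begin{proof}
For J\(\to\)LI this is \eqref{ratio}. In the other cases the limiting step is
zero. By \eqref{data}, \(R_\tau\coloneqq P_\tau/Q_\tau=R+\OO(\delta)\) on
\(\Omega\), where \(R\coloneqq P/Q\) and \(L=\exp\int_0^zR\). If
\(\eps_\tau=0\), integration finishes the proof.

Otherwise \(L_\tau(z+\eps_\tau)=(1+\eps_\tau R_\tau(z))L_\tau(z)\) and
\(L_\tau(0)=1\). At the points \(k\eps_\tau\) of a compact interval in
\(\Omega\), the value of \(L_\tau\) is a product of \(\OO(1/\eps_\tau)\)
factors \(1+\OO(\eps_\tau)\), so it is bounded uniformly in \(\tau\). As the
transform of a positive weight, \(L_\tau\) is convex on the real axis and
satisfies \(|L_\tau(z)|\le L_\tau(\operatorname{Re}z)\). Hence \(L_\tau\) is
bounded on compact subsets of \(\Omega\), uniformly for large \(\tau\). By
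Cauchy's estimates, so is \(L_\tau''\). Consequently
\[
L_\tau'=\nabla L_\tau+\OO(\eps_\tau)=R_\tau L_\tau+\OO(\eps_\tau)
=RL_\tau+\OO(\delta).
\]
This says that \((L_\tau/L)'=\OO(\delta)\). Integrate from \(0\).
\end{proof}

One fact of linear algebra will be used several times.
\begin{enumerate}[label=\((*)\)]
\item The kernel of a \(k\times(k+1)\) matrix of rank \(k\) is spanned by its
vector of signed maximal minors. So if matrices converge to such a matrix,
their kernels are eventually lines. The kernel vectors, normalized at a
coordinate that is nonzero in the limit, converge at the rate of the entries.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(2)} and \textup{(3)}]
By \eqref{data} and Lemma~\ref{stab}, the functions \(\widehat U_j\), \(g\),
\(W\), and \(\widehat\cB\) converge on \(\Omega\) with error \(\OO(\delta)\).
By Cauchy's estimates the same holds for their derivatives. Then \eqref{mom}
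and the integral defining \(\nabla\) give the mixed moments.

In the variable \(u\), the measure \(E(\xi,t)U_j\dd t\) has Fourier transform
\(y\mapsto\widehat U_j(\xi+\ii y)\). L\'evy's continuity theorem gives weak
convergence in \(u\), for \(\xi=0\) and for \(\xi=\xi_{i,\tau}\). Since \(t\),
as a function of \(u\), converges locally uniformly, weak convergence in \(t\)
follows. The same applies to \(S\). For a test function \(\varphi\), the
functions \(W_\tau((1+\eps_\tau t)\partial_t)\varphi\) converge uniformly.
Hence \(\cB_\tau\to\cB\) as distributions, by \eqref{forms}.

If the limiting columns are separated, the limiting circles \(\Sigma_i\) serve
for all large \(\tau\), and \(gW\) has no zero on them. So \eqref{Acoef} gives
\(A_{i,\tau}=A_i+\OO(\delta)\), and therefore \(\cA_\tau=\cA+\OO(\delta)\).
This proves (2).

Under the hypotheses of (3), the limiting moment matrices have full rank by
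(1), so \((*)\) gives weak normality for large \(\tau\). Lemma~\ref{red} and
\eqref{data} give \(C_{\bm,\tau}=C_{\bm}+\OO(\delta)\), and \(C_{\bm}\) is
invertible. Proposition~\ref{orth}(b) then gives
\(B_{j,\tau}=B_j+\OO(\delta)\). Finally, nonzero leading coefficients stay
nonzero for large \(\tau\).
\end{proof}

\section{From Jacobi to the two Laguerre systems}\label{sec:lag}

\subsection{Rescaling near zero}\label{sec:LI}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(4)}]
Here \(\eps=1\) and \(\widehat V_k=(z+1)^{k-1}L\). Define \(V_{k,\tau}\) by
\[
\widehat V_{k,\tau}(z)\coloneqq
\frac{(z+1)^{k-1}L_\tau(z)}{\prod_{l=1}^k\bigl(1+(z+1)/(\tau\omega_l)\bigr)}.
\]
The factors of the denominator are multiples of
\(\ell_{r+1},\dots,\ell_{r+k}\), with distinct zeros. By partial fractions,
\(V_{k,\tau}\) is a constant combination of
\(U_{r+1,\tau},\dots,U_{r+k,\tau}\) with a nonzero last coefficient. This
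triangular change preserves the row space of every index with
\(m_{r+1}\ge\dots\ge m_q\), in particular on the step-line. By
Lemma~\ref{stab}, \(\widehat V_{k,\tau}=\widehat V_k+\OO(\delta)\), so all
mixed moments converge. For such indices the limiting form \(\cA\) inherits
orthogonality to the rows of LI.

Let \(\mathscr M\) be the matrix of moments in the rescaled variable \(1+t\),
with rows and columns ordered first by degree and then by component. Let
\(\Lambda\) be the shift matrix. The Gauss--Borel forms are read from the
triangular factors of \(\mathscr M\), and the recurrence matrix is a conjugate
of \(\Lambda^q\) by the lower factor. The bidiagonal factors are quotients of
triangular factors of consecutive matrices in the chains
\(\Lambda^a\mathscr M\), \(0\le a\le q\), and
\(\mathscr M(\Lambda^b)^{\mathsf T}\), \(0\le b\le p\). Each entry of these
objects is thus a rational function of finitely many moments, with a product
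of leading minors of these matrices as denominator. It converges whenever
those minors are nonzero in the limit.
\end{proof}

The change of rows and the dilation multiply each Gauss--Borel form by a
scalar. The convergent recurrence matrix is therefore a diagonal conjugate of
\(c^{-1}\) times the original Jacobi recurrence matrix.

\subsection{Rescaling near one}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(5)} for
\textup{J\(\to\)LII}]
Fix \(0\le j\le q\), and put \(e_h\coloneqq d_h+\delta_{h,j}\) and
\(e\coloneqq\sum_he_h\). Let \(w_j\) be the Mellin convolution of the
functions \(x^{\tau\rho_h-1}(1-x)^{e_h-1}/\Gamma(e_h)\) on \((0,1)\). Let
\(F_j\) be the additive convolution of the functions
\(f_h(u)\coloneqq u^{e_h-1}\e^{-\rho_hu}/\Gamma(e_h)\) on \((0,\infty)\). With
\(y=-t\), the functions
\(F_{j,\tau}(y)\coloneqq\tau^{e-1}w_j(1-y/\tau)\) and \(F_j(y)\) are positive
multiples of \(U_{j,\tau}\) and \(U_j\).

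Substitute \(x=1-y/\tau=\e^{-u/\tau}\), so that \(\mathrm dy=x\dd u\) and
\(0\le u-y\le u^2/(2\tau)\). Then \(\tau^{e-1}xw_j(x)\) is exactly the
additive convolution of the functions
\[
f_h(u)\Bigl(\frac{1-\e^{-u/\tau}}{u/\tau}\Bigr)^{e_h-1}.
\]
The quotient in parentheses lies between \(\e^{-u/\tau}\) and \(1\), and the
arguments in a convolution add up to \(u\). With
\(\gamma\coloneqq\max_h|e_h-1|\), it follows that
\begin{equation}\label{sand}
\e^{-\gamma u/\tau}F_j(u)\le xF_{j,\tau}(y)\le\e^{\gamma u/\tau}F_j(u),
\qquad u>0.
\end{equation}
Rescaling the convolution integral to the unit simplex shows that \(F_j(u)\)
is \(u^{e-1}\) times an entire function, and is at most a constant times
\(u^{e-1}\e^{-\sigma u}\). So \eqref{sand} gives
\(F_{j,\tau}=F_j+\OO(1/\tau)\) on compact subsets of \((0,\infty)\).

Let \(|\varphi|+|\varphi'|\) be at most a constant times \(\e^{\sigma'y}\) on
\(y\ge0\), where \(0\le\sigma'<\sigma\). Integrating in \(u\) and using
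\eqref{sand} gives
\[
\Bigl|\int\varphi\,(F_{j,\tau}-F_j)\dd y\Bigr|
\le\frac{\mathrm{const}}\tau\int_0^\infty(u+u^2)\,
\e^{(\sigma'+\gamma/\tau)u}F_j(u)\dd u=\OO(1/\tau).
\]
The case \(\varphi=1\) compares the total masses, so both estimates pass to
the \(U_j\). The assertions about \(\cB=\sum_jB_jU_j\) follow from (3), on
taking for \(\varphi\) a power of \(y\) times a test function or times
\(\e^{-\zeta y}\).
\end{proof}

\section{The three routes to Hermite}\label{sec:herm}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(5)} for
\textup{LII\(\to\)H}]
On the imaginary axis every \(L_h\) and \(1/\ell_j\) has modulus at most one.
Keeping only the last factor and using Bernoulli's inequality gives
\[
|\widehat U_{j,\tau}(\ii y)|\le\bigl(1+y^2/(2\tau)\bigr)^{-\tau/2}
\le(1+y^2/4)^{-1},\qquad\tau\ge2.
\]
Fourier inversion and dominated convergence give uniform convergence of the
densities. The integrals of \(\e^{\xi_it}U_{j,\tau}\) converge by (2), so
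Scheff\'e's lemma gives convergence in \(L^1(\e^{\xi_it}\dd t)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(6)}]
By (2), the three arrows that end at H give the same mixed moments. Fix
\(\tau\) on either Laguerre route. By (2), that Laguerre system is a limit of
Jacobi systems, up to a fixed affine change of variable and fixed rescalings
of the rows and columns. These changes act linearly on the moments and
preserve the degree bounds. So the iterated limits of the moments are the
Hermite moments. The Hermite moment matrices have full rank by (1), hence so
do the Laguerre matrices for large \(\tau\). Applying \((*)\) once on the
direct route and twice on each iterated route gives the same normalized
vectors.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Terminating formulas for the components}\label{sec:comp}

Consider LII or H with separated rows and columns, and write
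\(L=\e^{\mu z+\beta z^2}\prod_{\theta_h>0}(1+z/\rho_h)^{-d_h}\). Here
\(\mu=\beta=0\) in LII and \(\beta=1/4\) in H. By \eqref{Acoef},
\[
A_i(t)=(-1)^{n_i}[w^{n_i-1}]
\frac{\e^{tw}}{g(\xi_i+w)\prod_{i'\ne i}(\xi_{i'}-\xi_i-w)^{n_{i'}}}.
\]
Up to a constant this is the coefficient
\begin{equation}\label{SD}
[w^M]\,\e^{\lambda w-\beta w^2}\prod_\kappa(1-x_\kappa w)^{-\gamma_\kappa}
=\frac{\lambda^M}{M!}\sum_{\boldsymbol k,l}(-M)_{|\boldsymbol k|+2l}\,
\frac{(-\beta/\lambda^2)^l}{l!}
\prod_\kappa\frac{(\gamma_\kappa)_{k_\kappa}}{k_\kappa!}
\Bigl(-\frac{x_\kappa}\lambda\Bigr)^{k_\kappa}.
\end{equation}
In this formula \(M=n_i-1\) and \(\lambda=t-\mu-2\beta\xi_i\). The pairs
\((x_\kappa,\gamma_\kappa)\) are \((-1/(\rho_h+\xi_i),-d_h-m_h)\) and
\((1/(\xi_{i'}-\xi_i),n_{i'})\). The sum is a terminating multiple Kamp\'e de
F\'eriet series in LII and a terminating Srivastava--Daoust series in H.
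Expanding \(\e^{\lambda w-w^2/4}\) first gives a finite Hermite expansion.

For the \(B\)-form put \(f\coloneqq W/D\). If some \(m_j\) is zero, the
components are the constants in the partial fraction expansion
\(f=\sum_jB_j/\ell_j\). Assume therefore that all \(m_j\ge1\). Assume also
that \(d_h>0\); the case \(d_h=0\) follows by continuity. Fix \(t\), let
\(z_J\coloneqq-1/\theta_J\), which is \(\infty\) for the Gaussian factor, and
put \(\mathscr D\coloneqq\partial_z+L'/L-t\).

At a finite \(z_J\), put \(w\coloneqq z-z_J\). Let \(\eta(w)\) be a branch of
\(w^{d_J}L(z)\e^{-tz}\), which is holomorphic and nonzero at \(w=0\), and
define
\[
\psi_J\coloneqq\frac{w^{1-m_J}}{\eta(w)}\sum_{k<m_J}
\frac{[w^k](w^{m_J}f\eta)}{k+1-m_J-d_J}\,w^k.
\]
Since \(\mathscr D=(w^{-d_J}\eta)^{-1}\partial_w\,w^{-d_J}\eta\), the function
\(\mathscr D\psi_J-f\) is regular at \(z_J\). At \(z_q=\infty\), put
\(\Pi\coloneqq\prod_{h<q}(z+\rho_h)^{-d_h}\) and define the formal series in
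descending powers of \(z\)
\[
\psi_q\coloneqq\Pi^{-1}\,\e^{\partial_z^2}\,(z/2+\mu-t)^{-1}\,
\e^{-\partial_z^2}\,\Pi f.
\]
Since \(\partial_z+z/2=\e^{\partial_z^2}(z/2)\e^{-\partial_z^2}\), it
satisfies \(\mathscr D\psi_q=f\). As usual, \(\Res_\infty=-[z^{-1}]\).

\begin{proposition}[Residue formula for the \(B\)-components]\label{Bres}
In \textup{LII} and \textup H,
\[
B_j(t)=-v_j\sum_{J=1}^q\Res_{z=z_J}\frac{\psi_J}{\ell_j}.
\]
\end{proposition}

\begin{proof}
By \eqref{mom} and \eqref{Bhat}, \(Lf=\sum_jB_j(\partial_z)(L/\ell_j)\). Each
\(B_j(\partial_z)-B_j(t)\) is divisible by \(\partial_z-t\). Hence
\(f=\sum_jB_j(t)/\ell_j+\mathscr DY\), where \(Y\) is a combination of the
functions \(L^{-1}\partial_z^k(L/\ell_j)\). Thus \(Y\) is rational, with poles
only at the \(z_J\), and \(Y=\OO(1/z)\) at infinity in LII. The residues of
\(Y/\ell_j\) at the \(z_J\) therefore sum to zero, and \(\psi_J\) may be
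replaced by \(\chi_J\coloneqq\psi_J-Y\).

At a finite \(z_J\), the function \(\mathscr D\chi_J\) has at most a simple
pole, with residue \(B_J/\theta_J\). Since
\(\mathscr Dw^k=(k-d_J)w^{k-1}+\cdots\), the function \(\chi_J\) is regular
there and \(\chi_J(z_J)=-B_J/(d_J\theta_J)\). At infinity,
\(\mathscr D\chi_q=B_q+\OO(1/z)\) and \(\mathscr Dz^k=z^{k+1}/2+\cdots\), so
\(\chi_q=2B_q/z+\OO(z^{-2})\). In both cases
\(\Res_{z_J}\chi_J/\ell_j=-\delta_{J,j}B_j/v_j\).
\end{proof}

Each residue is one terminating series. Put
\(M\coloneqq m_J-2+\delta_{J,j}\); the residue vanishes if \(M<0\). At a
finite point, \(w^{m_J}f\eta\) and \(w^{\delta_{J,j}}/(\eta\ell_j)\) are
constants times products of exponentials and binomials, as in \eqref{SD}. With
\(a\coloneqq m_J+d_J-1\), the denominators in \(\psi_J\) give
\(1/(k-a)=-(-a)_k/(a(1-a)_k)\). The residue is thus a sum of the form
\eqref{SD}, with one further ratio \((-a)_k/(1-a)_k\), where \(k\) is the
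degree taken from the first product. This is a Srivastava--Daoust series.

At infinity, \(\Pi f\) is \(z^\nu\) times a product of binomial series in
\(1/z\), with \(\nu\coloneqq m_q-1-\sum_hd_h\). The three middle operators in
\(\psi_q\) send \(z^{\nu-u}\) to
\[
2\sum_{k,n,l\ge0}\frac{(-1)^k(u-\nu)_{2k}}{k!}\,(2t-2\mu)^n\,
\frac{(1-\nu+u+2k+n)_{2l}}{l!}\,z^{\nu-u-1-2k-n-2l}.
\]
Let \(u'\) be the degree taken from the binomial series of
\(1/(\Pi\ell_j)\). The residue fixes \(n=M-u-u'-2k-2l\ge0\). The two
Pochhammer symbols become \((-\nu)_{u+2k}/(-\nu)_u\) and
\((\nu-M)_{u'+2l}/(\nu-M)_{u'}\), with common factors cancelled. This is a
Srivastava--Daoust series restricted to \(u+u'+2k+2l\le M\).

Every \(B\)-component is therefore a combination of at most \(q\) terminating
series. These formulas differ from those of~\cite{M}, which use up to \(q+1\)
series in LII and \(2q\) in H. By uniqueness they represent the same
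polynomials, up to the normalizing constants.

\section{Conclusions and outlook}

The scheme rests on two properties of the Pearson equation \eqref{pearson}.
The polynomials \(\Phi_{j,k}\) depend polynomially on its data, and its
positive-weight solution depends continuously on them as the step tends to
zero. The first property gives the determinants and the \(B\)-components. The
second gives the limits and their rates. Only the convergence of densities and
the change of rows near zero need arguments tied to a particular arrow. It
would be natural to ask whether the discrete limits of~\cite{MD} have a
similar description.

\end{document}
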